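\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Universality of the $z$-spectrum of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic symmetric tensor of order $p\geq3$ and dimension $N$ has exponentially many complex $z$-eigenvalues. We find the limit of their empirical distribution for real Wigner tensors. After multiplication by an explicit multiple of $N^{p/4}$, it converges in probability to the law of $Z_1/Z_2^{p/2-1}$, where $Z_1,Z_2$ are independent standard complex Gaussian variables. For $p=4$ this is the uniform law on the Riemann sphere. The entries need not have a density, so the result covers random sign tensors and centered adjacency tensors of dense random hypergraphs. We also show that the eigenvectors equidistribute according to an explicit measure on projective space.
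\end{abstract}

\tableofcontents

\section{Introduction}

Wigner's theorem can be read as a statement on traces of powers or as a statement on eigenvalues. For tensors these are different problems. The first one is solved. Gurau \cite{Gu} introduced a resolvent trace whose coefficients are sums of trace invariants, and Bonnin \cite{Bo} proved that for Wigner tensors they converge to the moments of the Wigner--Gurau law. For a given tensor, however, these coefficients need not be the moments of any probability measure \cite{JKM}.

The second problem concerns the $z$-eigenvalues of Qi and Lim \cite{Qi,Li}, which describe the saddle points of Gurau's integral. Their relation to the Wigner--Gurau law is left open in \cite[Section 1.2]{Bo}. We determine the limit of their empirical distribution. As in \cite{CS}, we work with the whole spectrum, so eigenvectors may be complex. Qi calls these E-eigenvalues.

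The closest earlier result is due to Breiding and B\"urgisser \cite{BB}. They computed the mean eigenvalue distribution of complex Gaussian tensors without symmetry, with eigenvectors normalized in the Hermitian norm. For symmetric Gaussian tensors, densities of complex eigenpairs are studied in the physics literature \cite{KK,MS,Sa}. Real eigenpairs of Gaussian tensors are counted in \cite{ABC,Br,Su,SZ}, and recent works consider the exponential growth rate of their number for other entries \cite{CLS,Ki,KM}. The distribution of the eigenvalues is not visible at the exponential scale. We need the number of eigenpairs up to a factor $1+o(1)$, for a single tensor with possibly discrete entries. To our knowledge, Theorem \ref{thm:1} is new even for the Gaussian Orthogonal Tensor Ensemble.

\subsection{Model and main results}

Throughout, $p\geq3$ is fixed, $d=p-1$, and $x\cdot y=\sum_ix_iy_i$ is the bilinear product on $\C^N$.

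\paragraph{Wigner tensor.}
The entries of a real symmetric tensor $\T$ of order $p$ and dimension $N$ are indexed by multisets $\alpha=\{i_1,\ldots,i_p\}$. We call $\alpha$ \emph{diagonal} if it has a repeated index, and \emph{off-diagonal} otherwise.

\begin{definition}[Wigner tensor]
Let the entries $\T_\alpha$ be independent and centered, with $\sup_{N,\alpha}\E|\T_\alpha|^k<\infty$ for every $k$. Assume that the off-diagonal entries are identically distributed, with variance $1/(p-1)!$. Then $\W=N^{-d/2}\T$ is called a Wigner tensor.
\end{definition}

This is the normalization of \cite{Bo}. The laws may depend on $N$, and the diagonal entries may vanish.

\paragraph{Eigenvalues.}
Write $(\W\cdot x^d)_i=\sum_{j_1,\ldots,j_d}\W_{ij_1\ldots j_d}x_{j_1}\cdots x_{j_d}$. A $z$-eigenpair is a solution $(u,\lambda)\in\C^N\times\C$ of
\begin{equation}\label{eq:z}
\W\cdot u^d=\lambda u,\qquad u\cdot u=1.
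\end{equation}
A generic tensor has $D_N=(d^N-1)/(d-1)$ pairs of eigenvectors $\pm u$ \cite{CS}. We define the empirical spectral measure by
\[
\nu_N=\frac1{2D_N}\sum_{(u,\lambda)}\delta_{\lambda/r_N},\qquad r_N=\sqrt{\frac{2(p-1)}{p-2}}\,(2N)^{-p/4},
\]
where the sum runs over the isolated solutions of \eqref{eq:z}.

\begin{theorem}[Limit of the spectrum]\label{thm:1}
Let $p\geq3$ and consider a sequence of Wigner tensors of order $p$. Then $\nu_N$ converges weakly in probability to the law $\nu^{(p)}_\infty$ of
\[
Z_1/Z_2^{\,p/2-1},
\]
where $Z_1,Z_2$ are independent standard complex Gaussian variables. This is the rotation-invariant probability measure such that
\begin{equation}\label{eq:law}
\nu_\infty^{(p)}\big(\{|z|>r\}\big)=\int_0^\infty\exp\big(-b-r^2b^{p/2-1}\big)\,db .
\end{equation}
\end{theorem}

For $p=4$ the density is $\pi^{-1}(1+|z|^2)^{-2}$. For every $p$ the support is the whole plane, and the tail is of order $r^{-4/(p-2)}$. Thus the $z$-spectrum has a universal limit, and no rescaling turns this limit into the Wigner--Gurau law.

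\paragraph{Eigenvectors.}
Let $\Sp=\{x\in\C^N:\|x\|^2=N\}$, with uniform probability measure $\sigma$. Put
\[
F(x,\theta)=\W\cdot x^d-\theta x .
\]
We identify $(x,\theta)\in\Sp\times\C$ with $(\omega x,\omega^{d-1}\theta)$ for $|\omega|=1$. An \emph{eigenpair} is a class of zeros of $F$. It is \emph{simple} if the differential of $F$ is invertible on $x^\perp\oplus\C$, where $x^\perp$ is the Hermitian orthogonal complement.

A sequence of functions $g:\Sp\times\C\to[0,1]$ is \emph{admissible} if they respect the identification and are $N^A$-Lipschitz for some fixed $A$. We set
\[
s=\theta\sqrt{N(d-1)/d},\qquad t=\frac{x\cdot x}{\sqrt{2N}},
\]
\[
S_N(g)=\frac1{D_N}\sum_{\text{simple eigenpairs}}g(x,\theta),\qquad
\Pi_N(g)=\int g(x,\theta)\,\frac{2|t|^2+(p-2)|s|^2}{p}\,\frac{e^{-|s|^2}}{\pi}\,d^2s\,\sigma(dx).
\]
Since $\int|t|^2d\sigma=N/(N+1)$, we have $\Pi_N(1)\to1$.

\begin{theorem}[Equidistribution of eigenpairs]\label{thm:2}
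For Wigner tensors of order $p\geq3$ and every admissible $g$, we have $S_N(g)-\Pi_N(g)\to0$ in $L^2$.
\end{theorem}

In particular, with high probability there are $(1-o(1))D_N$ simple eigenpairs, and all but $o(D_N)$ of them satisfy $\|x\|_\infty^2\leq2\log N$. The Gaussian factor in $s$ is the limit found in \cite{BB}. The polynomial factor comes from the symmetry of the tensor.

Since $S_N(1)\leq1$ for every tensor, both theorems follow from a lower bound.

\begin{lemma}\label{lem:main}
For admissible $g_1,g_2$, we have $\E[S_N(g_1)S_N(g_2)]\geq\Pi_N(g_1)\Pi_N(g_2)-o(1)$.
\end{lemma}

A lower bound allows us to discard localized, arithmetically structured and ill-conditioned eigenvectors without estimating their number. Comparing such a bound with the B\'ezout number is a familiar device for periodic points in complex dynamics \cite{BD}. We prove Lemma \ref{lem:main} with a Kac--Rice formula smoothed at a polynomially small scale, in the spirit of work on random polynomials with discrete coefficients \cite{KS,CN}. The two main ingredients are a bound on products of minors by independent random phases (Lemma \ref{lem:maj}) and an arithmetic estimate adapted to symmetric tensors (Lemma \ref{lem:arith}).

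\subsection{Going further}
\begin{enumerate}
\item Real eigenpairs form a vanishing fraction of the spectrum, so our theorems do not give their distribution. The B\'ezout bound is not sharp for them, and a separate upper bound would be needed.
\item We have not optimized the moment assumption. It would be interesting to treat entries with only a finite variance, and sparse tensors.
\item The fluctuations of $\nu_N$, and the statistics of the eigenvalues at the scale of their exponentially small spacing, are not addressed here.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:back} reduces the count of eigenpairs to expectations of determinants and computes these in a Gaussian reference model. Section \ref{sec:proof} contains the proofs of the main results.

\section{Eigenpairs and determinants}\label{sec:back}

We write $a\lesssim b$ if $|a|\leq b\log^CN$ for large $N$. Constants $c,C$ do not depend on $N$.

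\subsection{Generalities}

By \cite[Theorem 1.2]{CS}, a generic tensor of order $p$, not necessarily symmetric, has exactly $D_N$ eigenpairs. Isolated zeros of a holomorphic map $\C^N\to\C^N$ persist under small perturbations. Hence every tensor has at most $D_N$ isolated eigenpairs, and
\begin{equation}\label{eq:bezout}
S_N(1)\leq1 .
\end{equation}

Write $\T_\alpha=\sqrt{p/n_\alpha}\,X_\alpha$, where $n_\alpha$ is the number of distinct orderings of $\alpha$. The variance $\varsigma_\alpha=\E X_\alpha^2$ equals $1$ for off-diagonal $\alpha$. There are $O(N^d)$ diagonal $\alpha$, and $O(N^{d-1})$ of them contain a given index.

We may assume that $|X_\alpha|\leq N$. Indeed, consider the union of $\{|X_\alpha|>N\}$ and an independent event of probability $N^{-p-1}$. Conditionally on this union, $X_\alpha$ has bounded mean $m$ and bounded variance $b^2$. We replace it there by $m\pm b$, with a uniform sign. This preserves all the assumptions, and changes the tensor with probability $O(1/N)$.

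Put
\[
f(x)=\W\cdot x^d=\sum_\alpha X_\alpha f_\alpha(x),\qquad M(x)=\frac{\nabla f(x)}{\sqrt d}=\sum_\alpha X_\alpha M_\alpha(x).
\]
The matrix $M$ is complex symmetric. The vector $f_\alpha$ and the matrix $M_\alpha$ are supported on the indices of $\alpha$. Their entries are $\lesssim N^{-d/2}$ when $\|x\|_\infty\leq\log N$.

If all $\varsigma_\alpha$ equal $1$, the form $x\cdot f(x)$ has covariance $pN^{-d}(x\cdot y)^p$. Differentiating gives the deterministic identities
\begin{equation}\label{eq:cov}
\begin{aligned}
\sum_\alpha f_\alpha(x)_if_\alpha(y)_k&=N^{-d}\,\partial_{y_k}\big[y_i(x\cdot y)^d\big],\\
\sum_\alpha M_\alpha(x)_{ij}f_\alpha(y)_k&=\sqrt d\,N^{-d}\,\partial_{y_k}\big[y_iy_j(x\cdot y)^{d-1}\big],\\
\sum_\alpha M_\alpha(x)_{ij}M_\alpha(y)_{kl}&=N^{-d}\,\partial_{y_k}\partial_{y_l}\big[y_iy_j(x\cdot y)^{d-1}\big].
\end{aligned}
\end{equation}

\subsection{A smoothed count}

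To $(x,\theta)\in\Sp\times\C$ we attach
\[
v=\frac x{\sqrt N},\qquad\tau=v\cdot v,\qquad\beta=\frac{(d-1)\theta}{\sqrt d},\qquad B=M(x)-\frac\theta{\sqrt d}I .
\]
Then $N|\tau|^2=2|t|^2$, $N|\beta|^2=(p-2)|s|^2$, and $Bv=\beta v+\sqrt{d/N}\,F$.

Let $\partial[Z]$ denote differentiation in the direction of a matrix $Z$. We will often use that
\begin{equation}\label{eq:nil}
\partial[y\otimes y']\,\partial[y\otimes y'']\det=0=\partial[y'\otimes y]\,\partial[y''\otimes y]\det .
\end{equation}
Let $\mathfrak m(B)^2$ be the sum of the squared moduli of the minors of $B$ of sizes $N-1$ and $N-2$. There are at most $N^4$ of them. First and second derivatives of $\det$ at $B$, in rank-one directions of norm one, are bounded by $\mathfrak m(B)$.

The differential of $F$ on $x^\perp\oplus\C$ is $\mathcal J(y,\ell)=\sqrt d\,By-\ell x$. If $B_0$ is the compression of $B$ to $x^\perp$, then
\[
|\det\mathcal J|^2=Nd^{N-1}|\det B_0|^2,\qquad\det B_0=\partial[v\otimes\bar v]\det B .
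\]
The constraint $F=0$ makes this determinant smaller than its unconstrained size. We therefore replace it by a polynomial in which the small factors are explicit:
\[
P(B)=\partial[\bar v\otimes\bar v]\big(\tau-\beta\,\partial[v\otimes v]\big)\det B .
\]

\begin{lemma}\label{lem:P}
We have $|P(B)-\det B_0|\leq C\|F\|\,\mathfrak m(B)$.
\end{lemma}

\begin{proof}
Suppose first that $B$ is any invertible symmetric matrix with $Bv=\beta v$. Put $b=\bar v\cdot B^{-1}\bar v$. The matrix determinant lemma gives
\[
P(B)=\det B\,\Big(\tau b-\beta\Big(\frac{b\tau}\beta-\frac1{\beta^2}\Big)\Big)=\frac{\det B}\beta=\partial[v\otimes\bar v]\det B .
\]
Equality of the two ends extends to singular $B$ by continuity, after shifting $B$ and $\beta$ by a small scalar.

In general, let $w=Bv-\beta v$ and $B'=B-w\otimes\bar v-\bar v\otimes(w-(w\cdot v)\bar v)$. This matrix is symmetric and $B'v=\beta v$. By \eqref{eq:nil}, $P(B')=P(B)$, while $\partial[v\otimes\bar v]\det$ changes by at most $2\|w\|\,\mathfrak m(B)$.
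\end{proof}

Fix $K\geq1$. Let $\epsilon=N^{-K}$ and $\gamma(w)=(\pi\epsilon^2)^{-N}e^{-\|w\|^2/\epsilon^2}$. We call $(x,\theta)$ \emph{good} if
\[
|\theta|\leq1,\qquad\|F\|\leq N\epsilon,\qquad|P(B)|>N^{-6}\mathfrak m(B).
\]
Define
\[
\mathcal K(g)=c_N\int_{\text{good}}g\;\gamma(F)\,|P(B)|^2\,\sigma(dx)\,d^2\theta,\qquad c_N=\frac{(\pi N)^{N-1}}{(N-1)!}\,\frac{Nd^{N-1}}{D_N}.
\]

\begin{proposition}[Smoothed count]\label{prop:count}
Let $g$ be admissible. If $K$ is large enough in terms of $p$ and $A$, then $\mathcal K(g)\leq S_N(g)+o(1)$, with a deterministic error.
\end{proposition}

\begin{proof}
In this proof the exponents $C$ depend only on $p$. Since $|X_\alpha|\leq N$, the first two derivatives of $F$ are bounded by $N^C$ for $\|x\|\leq2\sqrt N$ and $|\theta|\leq2$.

At a good point, Lemma \ref{lem:P} gives $\det B_0=(1+o(1))P(B)$. Thus $\|B_0^{-1}\|\leq\mathfrak m(B)/|\det B_0|\leq2N^6$, and $\|\mathcal J^{-1}\|\leq N^C$. Newton's iteration then converges to a simple eigenpair $(x_0,\theta_0)$ at distance at most $N^C\epsilon$. Its differential $\mathcal J_0$ satisfies $|\det\mathcal J_0|=(1+o(1))|\det\mathcal J|$.

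Near this eigenpair, we use the chart
\[
\mathbf y=(y,\ell)\in x_0^\perp\oplus\C\ \longmapsto\ \big(b(x_0+y),\,b^{d-1}(\theta_0+\ell)\big),\qquad b=\sqrt N/\|x_0+y\| .
\]
For $\|\mathbf y\|\leq N^C\epsilon$, the measure induced on classes by $\frac{(\pi N)^{N-1}}{(N-1)!}\sigma(dx)\,d^2\theta$ is $(1+o(1))\,d\mathbf y$. Also $F=\mathcal J_0\mathbf y+O(N^C\epsilon^2)$, so $\gamma(F)=(1+o(1))\gamma(\mathcal J_0\mathbf y)$. Finally, $\int\gamma(\mathcal J_0\mathbf y)|\det\mathcal J_0|^2d\mathbf y=1$.

The good points attached to $(x_0,\theta_0)$ therefore contribute at most $(g(x_0,\theta_0)+o(1))/D_N$ to $\mathcal K(g)$. We sum over the simple eigenpairs and use \eqref{eq:bezout}.
\end{proof}

\subsection{A Gaussian reference model}\label{sec:ref}

Let $Y$ be a centered complex symmetric Gaussian matrix with
\[
\E\,Y_{ij}Y_{kl}=0,\qquad\E\,Y_{ij}\overline{Y_{kl}}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/N .
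\]
Its law is invariant under $Y\mapsto U^TYU$ for unitary $U$. Put $\Lambda=(N+1)!/N^N$.

\begin{lemma}\label{lem:minor}
A minor of $Y$ of size $r$ has second absolute moment at most $(r+1)!/N^r$, and this number is at most $e^{N-r}\Lambda$. Principal minors attain the first bound and are pairwise orthogonal.
\end{lemma}

\begin{proof}
Expand the minor with rows $I$ and columns $J$ over bijections $\pi:I\to J$. The arrows $i\to\pi(i)$ form cycles, and paths from $I\setminus J$ to $J\setminus I$. Two terms are correlated only if they differ by reversing some cycles.

Each cycle gives a factor $2$. It comes from the diagonal variance for length one, from the fourth moment for length two, and from the two orientations otherwise. So the second moment is $N^{-r}\sum_\pi2^{\mathrm{cyc}(\pi)}$. Identifying $J\setminus I$ with $I\setminus J$ turns $\pi$ into a permutation with at least as many cycles, and $\sum_{\pi\in\mathfrak S_r}2^{\mathrm{cyc}(\pi)}=(r+1)!$.

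The comparison with $\Lambda$ follows from $N(N-1)\cdots(N-k+1)\geq(N/e)^k$. Orthogonality follows from invariance under diagonal $U$.
\end{proof}

We now fix two points $(x^l,\theta^l)$, $l=1,2$, with $\|x^l\|_\infty\leq\log N$ and $s^l,t^l$ bounded. Superscripts $a,b$ range over $\{1,2,\bar1,\bar2\}$. A barred superscript means complex conjugation, so that $x^{\bar1}=\overline{x^1}$, $\theta^{\bar1}=\overline{\theta^1}$, and so on.

Consider $\Delta=\prod_a\det B^a$ as a function of four unconstrained matrices, and let $\partial^a_{ij}$ be the derivative in $B^a_{ij}$. For a power series $\mathcal E$ in these commuting derivatives, set
\[
\cL(\mathcal E)=\Lambda^{-2}\,\E\big[(\mathcal E\Delta)(Y^1,Y^2,\overline{Y^1},\overline{Y^2})\big],
\]
where $Y^1,Y^2$ are independent copies of $Y$. By Wick's formula,
\begin{equation}\label{eq:wick}
\Lambda^2\cL(\mathcal E)=(e^{\mathcal C}\mathcal E\Delta)(0),\qquad\mathcal C=\frac1N\sum_{l=1,2}\sum_{i,j}\partial^l_{ij}\big(\partial^{\bar l}_{ij}+\partial^{\bar l}_{ji}\big).
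\end{equation}

Let $\zeta^l_i$ be independent uniform points of the unit circle, and $\zeta_i^{\bar l}=\overline{\zeta_i^l}$. Write a polynomial $\mathcal E$ as a sum of monomials, not necessarily distinct. Its \emph{majorant} $\widehat{\mathcal E}$ is the complex random variable obtained by replacing each coefficient by its modulus and each $\partial^a_{ij}$ by $2\zeta^a_i\zeta^a_j$. A monomial is \emph{neutral} if its majorant does not depend on $\zeta$. Otherwise its majorant has mean zero. Neutral monomials have even degree.

\begin{lemma}[Majorants]\label{lem:maj}
If $G$ is an entire function with nonnegative Taylor coefficients, then
\[
\big|\cL\big(G(\mathcal E_1,\ldots,\mathcal E_k)\big)\big|\leq\E_\zeta\,G(\widehat{\mathcal E}_1,\ldots,\widehat{\mathcal E}_k).
\]
\end{lemma}

\begin{proof}
A monomial of degree $r$ sends $\Delta$ to zero or to a product of four minors, up to sign. Invariance under diagonal unitary matrices shows that $\cL$ vanishes on it unless it is neutral. In that case, independence, the Cauchy--Schwarz inequality and Lemma \ref{lem:minor} bound $|\cL|$ by $e^{r/2}\leq2^r$. Now expand both sides in monomials.
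\end{proof}

A sum $\sum_ib_i\zeta^a_i$ is sub-Gaussian with parameter $O(\|b\|)$. So the majorant of $\partial^a[y\otimes y']$ is $O(\|y\|\|y'\|)$ in every $L^q$, $q<\infty$. Define
\[
\mathcal P=\prod_a\partial^a[v^{\bar a}\otimes v^{\bar a}]\big(\tau^a-\beta^a\partial^a[v^a\otimes v^a]\big),\qquad
\mathcal M=-\sum_a\frac{\theta^a}{\sqrt d}\,\partial^a[I].
\]
Since $\tau^a,\beta^a,\theta^a$ are $O(N^{-1/2})$, we have
\begin{equation}\label{eq:PM}
\|\widehat{\mathcal P}\|_{L^q}=O(N^{-2}),\qquad\|e^{\widehat{\mathcal M}}\|_{L^q}=O(1).
\end{equation}

The operator $\mathcal Q$ in the next lemma will account for the variances of the diagonal entries. Write $\partial_{(ij)}=\partial_{ij}+\partial_{ji}$ for $i<j$, and $\partial_{(ii)}=\partial_{ii}$.

\begin{lemma}[Reference value]\label{lem:ref}
Let $\mathcal Q=\sum_l\sum_{i\leq j}w^l_{ij}\,\partial^l_{(ij)}\partial^{\bar l}_{(ij)}$, where the real symmetric weights satisfy $\sum_{i,j}|w^l_{ij}|=O(1)$ and $\max_i\sum_j|w^l_{ij}|=o(1)$. Then
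\[
N^2\cL\big(\mathcal Pe^{\mathcal M+\mathcal Q}\big)=\prod_{l=1,2}\big(2|t^l|^2+(p-2)|s^l|^2\big)\exp\Big(\frac{N|\theta^l|^2}d+\sum_{i,j}w^l_{ij}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
The expression factorizes, so we drop $l$ and evaluate all polynomials at $Y-\theta I/\sqrt d$. Choose a unitary matrix $U$ with columns $y_1=v$, $y_2\in\mathrm{span}(v,\bar v)$, and $y_3,\ldots,y_N$ real. Put $Y'=U^TYU$, which has the law of $Y$.

Under $B\mapsto U^TBU$, the derivative $\partial[\bar v\otimes\bar v]$ deletes the first row and column. The derivative $\partial[v\otimes v]$ then deletes the second ones, with a factor $(y_2\cdot v)^2$ of modulus $1-|\tau|^2$. On the indices $2,\ldots,N$, the matrix $U^TU$ is $\mathrm{diag}(y_2\cdot y_2,1,\ldots,1)$. Up to a phase, we obtain
\[
P=\sum_{I\subset\{3,\ldots,N\}}\Big(-\frac\theta{\sqrt d}\Big)^{N-2-|I|}\big(\tau\det Y'_{I\cup\{2\}}-\beta'\det Y'_I\big),\qquad|\beta'|=|\beta|+O(1/N),
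\]
where $Y'_I$ denotes a principal submatrix.

For $J\subset\{3,\ldots,N\}$ of bounded size, $P_J=\prod_{j\in J}\partial[y_j\otimes y_j]P$ is the same sum over $I$ disjoint from $J$, with the exponent lowered by $|J|$. Lemma \ref{lem:minor} and dominated convergence in that exponent give
\begin{equation}\label{eq:PJ}
\frac N\Lambda\,\E\,P_J\overline{P_{J'}}=\mathbf 1_{J=J'}\,V+o(1),\qquad V=N\big(|\tau|^2+|\beta|^2\big)e^{N|\theta|^2/d}.
\end{equation}
Indeed, for $J\neq J'$ all common terms carry an extra factor $O(|\theta|)$.

Now expand $e^{\mathcal Q}$. The term of order $r$ is $1/r!$ times a weighted sum of the quantities
\[
\frac N\Lambda\,\E\big|\partial_{(i_1j_1)}\cdots\partial_{(i_rj_r)}P\big|^2 .
\]
They are at most $C^{r+1}$ by Lemma \ref{lem:maj}, so we may fix $r$. Tuples in which two pairs share an index have total weight $o(1)$, so we may take the pairs disjoint.

For $i<j$ we have $\partial_{(ij)}=\partial[y\otimes y]-\partial[y'\otimes y']$, with $y,y'=(\mathbf e_i\pm\mathbf e_j)/\sqrt2$. Also $\partial_{(ii)}=\partial[\mathbf e_i\otimes\mathbf e_i]$. All these vectors are real and orthonormal. Since $\|v\|_\infty=o(1)$, they are within $o(1)$ of a real orthonormal family orthogonal to $v$. By Lemma \ref{lem:maj}, we may replace them by this family at a cost $o(1)$, and we include it among $y_3,\ldots,y_N$.

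Then \eqref{eq:PJ} gives the value $2^{\#\{k\,:\,i_k<j_k\}}V+o(1)$. Summing over the tuples and over $r$ gives $V\exp(\sum_{i,j}w_{ij})+o(1)$.
\end{proof}

\section{Convergence of the spectrum}\label{sec:proof}

\subsection{Typical pairs}

For $x^1,x^2\in\Sp$, put $\rho_{ab}=v^a\cdot v^b$ and $z_i=(x^1_i,x^2_i)\in\C^2\simeq\R^4$. Note that $\rho_{a\bar a}=1$.

\begin{definition}[Typical pair]
The pair $(x^1,x^2)$ is typical if the following conditions hold, where $c_0>0$ is a small constant depending on $p$.
\begin{itemize}
\item[(T1)] For all $a,b$, we have $\|x^a\|_\infty\leq\log N$, $\|x^a\|_4^4\leq3N$ and $\big|\sum_ix^a_i|x^b_i|^2\big|\leq N^{3/5}$. For $b\neq\bar a$, we have $|\rho_{ab}|\leq N^{-1/2}\log N$.
\item[(T2)] For $l=1,2$, we have $\big|\sum_\alpha(\varsigma_\alpha-1)\big(\|f_\alpha(x^l)\|^2-\|M_\alpha(x^l)\|_\HS^2\big)\big|\leq N^{-1/4}$.
\item[(T3)] For $1\leq r\leq p$ and every real $r$-linear form $m$ on $\R^4$ with $\|m\|\leq N^{K+5}$,
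\[
\Big|N^{-r}\sum_{j_1,\ldots,j_r}e^{im(z_{j_1},\ldots,z_{j_r})}\Big|\leq1-c_0\min(\|m\|^2,1)+N^{-1/2}\log N .
\]
\end{itemize}
\end{definition}

Condition (T1) implies
\begin{equation}\label{eq:diag}
\sum_{\alpha\text{ diagonal}}\big(\|f_\alpha(x^l)\|^2+\|M_\alpha(x^l)\|^2_\HS\big)=O(1).
\end{equation}
Indeed, the $\alpha$ with $p-1$ distinct indices involve only $\|x^l\|$ and $\|x^l\|_4$, and the others contribute $\lesssim1/N$.

\begin{lemma}\label{lem:typ}
Under $\sigma\otimes\sigma$, a pair is typical with probability $1-o(1)$.
\end{lemma}

\begin{proof}
With high probability, $x^l$ is a standard complex Gaussian vector multiplied by a scalar $1+O(N^{-1/2}\log N)$. These scalars change the sum in (T2) by $\lesssim N^{-1/2}$, and in (T3) they can be absorbed in $m$. So we argue with Gaussian vectors. Condition (T1) follows from Gaussian tails and Chebyshev's inequality.

A homogeneous holomorphic polynomial $\psi$ of degree $d$ in a standard complex Gaussian vector satisfies $\E\|\nabla\psi\|^2=d\,\E|\psi|^2$, as one checks on monomials. Since $M_\alpha=\nabla f_\alpha/\sqrt d$, each term of (T2) is centered. There are $O(N^d)$ nonzero terms, each $O(N^{-d})$ in $L^2$, and terms with disjoint indices are independent. Their sum has variance $O(1/N)$.

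For (T3), evaluate $m$ at independent Gaussian points $G_1,\ldots,G_r$. Integrating over $G_1$ gives
\[
0\leq\E e^{im(G_1,\ldots,G_r)}=\E e^{-\|m(\cdot,G_2,\ldots,G_r)\|^2/4}\leq1-c\min(\|m\|^2,1),
\]
by the Paley--Zygmund inequality. The average in (T3) has this mean up to $O(1/N)$. By the bounded differences inequality, it deviates by more than $\frac12N^{-1/2}\log N$ with probability at most $e^{-c\log^2N}$. The forms lie in a space of bounded dimension, so a union bound over a net of mesh $1/N$ concludes.
\end{proof}

\subsection{An arithmetic estimate}

The next lemma replaces any smoothness assumption on the entries. Let
\[
m_0(y_1,\ldots,y_p)=\mathrm{Re}\sum_{l=1,2}\ \prod_{k=1}^py_k^l,\qquad y_k\in\C^2 .
\]
For $\eta_1,\ldots,\eta_N\in\C^2$, define the symmetric function
\[
\ell(i_1,\ldots,i_p)=\sum_{k=1}^pm_0(z_{i_1},\ldots,z_{i_{k-1}},\eta_{i_k},z_{i_{k+1}},\ldots,z_{i_p}).
\]

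\begin{lemma}\label{lem:arith}
Let $N$ be large and $(x^1,x^2)$ typical. If $N^{-1/5}\leq\max_i|\eta_i|\leq N^{K+1}$, then
\[
\sum_{\alpha\text{ off-diagonal}}|e^{i\ell(\alpha)}-1|^2\geq N^{3/2}.
\]
\end{lemma}

\begin{proof}
For a real function $\psi$ on tuples of indices, let $[\psi]$ be the root mean square of $|e^{i\psi}-1|$. This quantity is subadditive and at most $\max|\psi|$. By (T3), a multilinear form $m$ evaluated on the $z_j$ satisfies
\begin{equation}\label{eq:cramer}
\|m\|\leq N^{K+5}\ \text{ and }\ [m]\lesssim N^{-1/4}\quad\Longrightarrow\quad\|m\|\lesssim N^{-1/4}.
\end{equation}
Suppose that the sum is smaller than $N^{3/2}$. Then $[\ell(i,\cdot)]^2\leq CN^{3/2-d}+C/N\leq CN^{-1/2}$ for every $i$. We show that $\max|\eta_i|\lesssim N^{-1/4}$, which is a contradiction. Put $L=\lceil\log^4N\rceil$.

\emph{Step 1: relations among the $z_i$ pass to the $\eta_i$.} Let $n\in\mathbb Z^N$ satisfy $\|n\|_1\leq6L$ and $|\sum n_iz_i|\leq N^{-K-2}$. Then $\sum_in_i\ell(i,\cdot)$ differs by $\lesssim1/N$ from the $d$-linear form $m_0(\sum n_i\eta_i,\cdot)$. By subadditivity and \eqref{eq:cramer},
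\[
\Big|\sum_in_i\eta_i\Big|\lesssim N^{-1/4}.
\]

\emph{Step 2: short sums of the $z_i$ are dense.} Let $Q=[-\log N,\log N]^4$ and $y\in Q$. Let $S$ be a sum of $L$ independent copies of $z_i-z_j$, where $i,j$ are independent and uniform. Put $\chi(\omega)=N^{-1}\sum_je^{i\langle\omega,z_j\rangle}$ and $\delta=N^{-K-4}$. Then
\[
\E e^{-|S-y|^2/2\delta^2}=\frac{\delta^4}{4\pi^2}\int_{\R^4}|\chi(\omega)|^{2L}e^{-\delta^2|\omega|^2/2}\cos\langle\omega,y\rangle\,d\omega .
\]
For $|\omega|\leq1/(2\log N)$ the integrand is nonnegative, and for $|\omega|\leq1/N$ it is at least $1/2$. For $1/(2\log N)\leq|\omega|\leq N^{K+5}$, condition (T3) bounds its modulus by $e^{-c\log^2N}$. Larger $\omega$ are suppressed by the Gaussian factor.

The expectation is thus at least $N^{-C}$. Hence there is $n(y)\in\mathbb Z^N$ with $\|n(y)\|_1\leq2L$ and $|\sum n_i(y)z_i-y|\leq N^{-K-3}$.

\emph{Step 3: the $\eta_i$ are almost linear in the $z_i$.} This is a local form of the stability of Cauchy's equation \cite{Hy}. Put $\psi(y)=\sum n_i(y)\eta_i$. By Step 1, the following hold up to errors $\lesssim N^{-1/4}$:
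\[
\psi(y+y')=\psi(y)+\psi(y')\ \text{ if }y,y',y+y'\in Q,\qquad\psi(z_i)=\eta_i,\qquad\psi(y)=0\ \text{ if }|y|\leq N^{-K-3}.
\]
Let $T$ be the real linear map that agrees with $\psi$ on the canonical basis. Its norm is $\lesssim N^{K+1}$. By repeated halving, $|\psi-T|\lesssim N^{-1/4}$ at the points $\pm2^{-j}\mathbf e_k$, uniformly in $j\geq0$. Every $y\in Q$ is a sum of $O(\log N)$ such points and a remainder of norm at most $N^{-K-3}$, with all partial sums in $Q$. Therefore $|\eta_i-Tz_i|\lesssim N^{-1/4}$ for all $i$.

\emph{Step 4: the linear map is small.} It follows that $\ell$ is within $\lesssim N^{-1/4}$ of the $p$-linear form
\[
m_T(y_1,\ldots,y_p)=\sum_km_0(y_1,\ldots,Ty_k,\ldots,y_p).
\]
By \eqref{eq:cramer}, $\|m_T\|\lesssim N^{-1/4}$. In the coordinates $y^1,y^2,y^{\bar1},y^{\bar2}$,
\[
m_T(y,\ldots,y)=\frac p2\sum_{a,b}T_{ab}\,(y^a)^{p-1}y^b .
\]
These monomials are distinct because $p\geq3$. Hence $\|T\|\lesssim N^{-1/4}$, and so $\max|\eta_i|\lesssim N^{-1/4}$.
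\end{proof}

\subsection{The two-point density}

Write $F^l$ and $B^l$ for the values of $F$ and $B$ at $(x^l,\theta^l)$, and $P^l$ for the corresponding value of $P$.

\begin{proposition}[Two-point density]\label{prop:two}
Fix $K\geq1$ and $R>0$. Uniformly over typical pairs and over $\theta^1,\theta^2$ such that $|s^l|,|t^l|\leq R$,
\begin{align}
\E\prod_{l=1,2}\gamma(F^l)|P^l|^2&=\Big(\frac{\Lambda}{p\pi^NN}\Big)^2\Big[\prod_{l=1,2}\big(2|t^l|^2+(p-2)|s^l|^2\big)e^{-|s^l|^2}+o(1)\Big],\label{eq:A}\\
\E\prod_{l=1,2}\gamma(F^l)\,\mathfrak m(B^l)^2&\leq N^9\Big(\frac\Lambda{\pi^N}\Big)^2 .\label{eq:B}
\end{align}
\end{proposition}

\begin{proof}
Since $\W$ is real, $\overline{B^l}$ is the matrix attached to $(x^{\bar l},\theta^{\bar l})$. Let $\Phi=(\mathcal E\Delta)(B^1,B^2,\overline{B^1},\overline{B^2})$. For \eqref{eq:A} we take $\mathcal E=\mathcal P$. For \eqref{eq:B} we sum over at most $N^8$ monomials $\mathcal E$ of degree at most $8$.

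For $\xi=(\xi^1,\xi^2)\in\C^{2N}$, put $h_\alpha=\mathrm{Re}\sum_l\xi^l\cdot f_\alpha(x^l)$. Fourier inversion gives
\begin{equation}\label{eq:fourier}
\E\big[\gamma(F^1)\gamma(F^2)\Phi\big]=\int\E\big[e^{i\sum_\alpha h_\alpha X_\alpha}\Phi\big]\,e^{-i\,\mathrm{Re}\sum_l\theta^l\xi^l\cdot x^l}\,e^{-\epsilon^2\|\xi\|^2/4}\,\frac{d\xi}{(2\pi)^{4N}} .
\end{equation}
By \eqref{eq:cov},
\begin{equation}\label{eq:h}
\|h\|^2=\frac12\sum_l\big(\|\xi^l\|^2+d\,|\xi^l\cdot v^{\bar l}|^2\big)+\frac14\sum_{b\neq\bar a}\Big(\rho_{ab}^d\,\xi^a\cdot\xi^b+d\rho_{ab}^{d-1}(\xi^a\cdot v^b)(\xi^b\cdot v^a)\Big).
\end{equation}
Since $d\geq2$, the second quadratic form has Hilbert--Schmidt norm $\lesssim N^{-1/2}$. We also have
\begin{equation}\label{eq:hb}
|h_\alpha|\lesssim N^{-d/2}\max_{i\in\alpha}|\xi_i|,\qquad\sum_{\alpha\text{ diagonal}}h_\alpha^2\lesssim\|\xi\|^2/N .
\end{equation}
Let $\phi_\alpha$ be the characteristic function of $X_\alpha$.

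\medskip
\emph{Step 1: large frequencies.} As a polynomial in the $X_\alpha$, $\Phi$ has degree at most $4N$, and the moduli of its coefficients sum to at most $N^{CN}$. Each monomial involves at most $4N$ variables. Integrating over the other variables gives
\[
\big|\E\big[e^{i\sum h_\alpha X_\alpha}\Phi\big]\big|\leq N^{CN}e^{-\Sigma/2},\qquad\Sigma=\sum_{\alpha\text{ off-diagonal}}\big(1-|\phi_\alpha(h_\alpha)|^2\big).
\]
Let $\sqrt N\log N<\|\xi\|\leq N^{K+1}$. If $\|\xi\|_\infty\leq N^{d/2-1/6}$, all the $h_\alpha$ are $o(1)$. Then $\Sigma\geq c\|\xi\|^2\geq cN\log^2N$, by \eqref{eq:h} and \eqref{eq:hb}.

Otherwise, let $X,X'$ be independent copies of an off-diagonal variable, so that
\[
1-|\phi_\alpha(h_\alpha)|^2=\tfrac12\,\E|e^{i(X-X')h_\alpha}-1|^2 .
\]
The moment assumptions give $\frac12\leq|X-X'|\leq C$ with probability at least $c$. On this event, Lemma \ref{lem:arith} applies to $\eta_i=(X-X')\sqrt{d!}\,N^{-d/2}\xi_i$, for which $\ell(\alpha)=(X-X')h_\alpha$. Hence $\Sigma\geq cN^{3/2}$.

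For $\|\xi\|>N^{K+1}$ we use the factor $e^{-\epsilon^2\|\xi\|^2/4}$. Altogether, the region $\|\xi\|>\sqrt N\log N$ contributes at most $N^{CN}e^{-cN\log^2N}$ to \eqref{eq:fourier}. This is negligible because $\Lambda\geq e^{-N}$.

From now on $\|\xi\|\leq\sqrt N\log N$. In this region $\|h\|^2\lesssim N$, $\max|h_\alpha|\lesssim N^{-1/2}$ and $e^{-\epsilon^2\|\xi\|^2/4}=1+o(1)$.

\medskip
\emph{Step 2: the scalar factor.} Multiply each $\xi^l$ by an independent uniform phase. The first form in \eqref{eq:h} is unchanged, and the second averages to zero. So the second form has zero trace relative to the first. With its Hilbert--Schmidt bound, this gives
\begin{equation}\label{eq:mass}
\int e^{-\|h\|^2/2}\frac{d\xi}{(2\pi)^{4N}}=\frac{1+o(1)}{(p\pi^N)^2}.
\end{equation}
Let $\mathbf P$ be the Gaussian law proportional to $e^{-\|h\|^2/2}d\xi$, and $\mathbf E$ its expectation. Up to an error $\lesssim N^{-1/2}$ in operator norm, the real covariance of $\xi$ is $2/p$ on the two complex lines $\C v^l$ and $2$ on their orthogonal complement. Since $\tau^l=o(1)$ and $f_\alpha$ has at most $p$ nonzero coordinates,
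\begin{equation}\label{eq:gauss}
\mathbf E\,e^{-i\,\mathrm{Re}\sum_l\theta^l\xi^l\cdot x^l}=e^{-N\sum_l|\theta^l|^2}+o(1),\qquad
\mathbf E\,h_\alpha^2=\big(2+O(N^{-1/3})\big)\sum_l\|f_\alpha(x^l)\|^2 .
\end{equation}
Put $q_N=\sum_l\sum_\alpha(\varsigma_\alpha-1)\|f_\alpha(x^l)\|^2$, which is bounded by \eqref{eq:diag}. The \emph{core} is the set of $\xi$ in our region such that, for all $a,b$,
\[
\|\xi\|_\infty\leq N^{1/10},\quad|\xi^a\cdot v^b|\leq N^{1/10},\quad\Big|\sum_i\xi^a_i|x^b_i|^2\Big|\leq N^{3/5},\quad\Big|\frac12\sum_\alpha(\varsigma_\alpha-1)h_\alpha^2-q_N\Big|\leq N^{-1/4}.
\]
Its complement has $\mathbf P$-probability at most $e^{-N^{1/6}}$. For the last condition, this follows from the Hanson--Wright inequality, since the quadratic form has norm $\lesssim1/N$ by \eqref{eq:hb}. For the others, Gaussian tail bounds suffice.

Let $\Theta=\frac16\sum_\alpha\E[X_\alpha^3]\,h_\alpha^3$. Taylor's formula gives
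\[
\prod_\alpha\phi_\alpha(h_\alpha)=e^{-\|h\|^2/2}\exp\Big(-\frac12\sum_\alpha(\varsigma_\alpha-1)h_\alpha^2-i\Theta+O\Big(\sum_\alpha h_\alpha^4\Big)\Big).
\]
The last exponential has modulus at most $e^{\log^CN}$. On the core it equals $e^{-q_N-i\Theta+o(1)}$.

Under $\mathbf P$, the covariance $\Gamma$ of $h$ is an orthogonal projection of rank $4N$. By Wick's formula, $\mathbf E\,h_\alpha^3h_{\alpha'}^3=9\Gamma_{\alpha\alpha}\Gamma_{\alpha\alpha'}\Gamma_{\alpha'\alpha'}+6\Gamma_{\alpha\alpha'}^3$. Hence
\begin{equation}\label{eq:theta}
\mathbf E\,\Theta^2\leq CN\max_\alpha\Gamma_{\alpha\alpha}\lesssim N^{1-d}.
\end{equation}

\medskip
\emph{Step 3: reduction to the reference model.} Let $H_\alpha=\sum_a\partial^a[M_\alpha(x^a)]$. Taylor's formula gives
\[
\Phi=\big(e^{\mathcal M+\sum_\alpha X_\alpha H_\alpha}\,\mathcal E\Delta\big)(0).
\]
The matrices $M_\alpha$ have rank at most $p$, so $H_\alpha^{4p+1}\Delta=0$. As operators on the derivatives of $\Delta$, we therefore have
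\[
\E\,e^{X_\alpha(ih_\alpha+H_\alpha)}=\phi_\alpha(h_\alpha)\exp\Big(\sum_{k=1}^{4p}\frac{c_{k,\alpha}}{k!}H_\alpha^k\Big),\qquad c_{k,\alpha}=(-i)^k(\log\phi_\alpha)^{(k)}(h_\alpha).
\]
All the $c_{k,\alpha}$ are bounded, and
\[
c_{1,\alpha}=i\varsigma_\alpha h_\alpha+O(h_\alpha^2),\qquad c_{2,\alpha}=\varsigma_\alpha+i\,\E[X_\alpha^3]\,h_\alpha+O(h_\alpha^2).
\]
We split the total exponent as follows:
\[
\sum_\alpha\Big(ih_\alpha H_\alpha+\frac12H_\alpha^2\Big)=\mathcal C+\mathcal R_0+\mathcal S,\qquad
\sum_{\alpha,k}\frac{c_{k,\alpha}}{k!}H_\alpha^k=\mathcal C+\mathcal R_0+\mathcal S+\mathcal Q+\mathcal R_1 .
\]
Here $\mathcal C$ is given by \eqref{eq:wick}, and
\[
\mathcal R_0=\frac1{2N}\sum_{b\neq\bar a}\rho_{ab}^{d-1}\sum_{i,j}\partial^a_{ij}\big(\partial^b_{ij}+\partial^b_{ji}\big).
\]
The operator $\mathcal Q$ is the neutral part of $\frac12\sum_\alpha(\varsigma_\alpha-1)H_\alpha^2$. The two identities then define $\mathcal S$ and $\mathcal R_1$.

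A monomial $\partial^a_{ij}\partial^b_{i'j'}$ is neutral exactly when $b=\bar a$ and $\{i,j\}=\{i',j'\}$. So $\mathcal Q$ has the form of Lemma \ref{lem:ref}, with
\[
w^l_{ij}=\sum_\alpha(\varsigma_\alpha-1)|M_\alpha(x^l)_{ij}|^2 .
\]
The moduli of these weights have bounded sum by \eqref{eq:diag}, and row sums $\lesssim1/N$. In particular $\widehat{\mathcal Q}$ is bounded. By (T2), $\sum_{l,i,j}w^l_{ij}=q_N+o(1)$. Finally, \eqref{eq:wick} gives
\begin{equation}\label{eq:red}
\E\big[e^{i\sum h_\alpha X_\alpha}\Phi\big]=\Lambda^2\prod_\alpha\phi_\alpha(h_\alpha)\;\cL\big(\mathcal Ee^{\mathcal M+\mathcal Q}\,e^{\mathcal R_0+\mathcal R_1+\mathcal S}\big).
\end{equation}

\medskip
\emph{Step 4: the three error terms.} Below, $L^q$ refers to the phases $\zeta$, and $q<\infty$ is arbitrary.

\emph{The term $\mathcal R_0$.} For $b\neq\bar a$, the variable $G_{ab}=N^{-1/2}\sum_i\zeta^a_i\zeta^b_i$ is sub-Gaussian with bounded parameter. Since $\widehat{\mathcal R}_0=4\sum_{b\neq\bar a}|\rho_{ab}|^{d-1}G_{ab}^2$, we have $e^{\widehat{\mathcal R}_0}\to1$ in $L^q$.

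\emph{The term $\mathcal S$.} By \eqref{eq:cov}, it is a linear combination, with bounded coefficients, of the following operators and of those obtained by transposing a direction:
\begin{gather*}
\frac1N\sum_j\partial^a[v^b\otimes\mathbf e_j]\,\partial^b[v^a\otimes\mathbf e_j],\qquad
\frac1N\,\partial^a[v^b\otimes v^b]\,\partial^b[v^a\otimes v^a],\\
\frac{\rho_{ab}}{\sqrt N}\,\partial^a[v^b\otimes\xi^b],\qquad
\frac{\xi^b\cdot v^a}{\sqrt N}\,\partial^a[v^b\otimes v^b].
\end{gather*}
Every term has a factor $\partial^a[v^b\otimes\cdot\,]$ or $\partial^a[\,\cdot\otimes v^b]$. There are $32$ kinds of such factors, so $\mathcal S^{33}\Delta=0$ by \eqref{eq:nil}. We may thus replace $e^{\mathcal S}$ by its Taylor polynomial of degree $32$.

All the listed operators have majorants $\lesssim1$ in $L^q$. On the core, those with $b\neq\bar a$ have majorants $\lesssim N^{-2/5}$ in $L^q$. For the first operator, this is because the sum over $j$ produces $N^{-1/2}G_{ab}$. When $\mathcal E=\mathcal P$, the operators with $b=\bar a$ annihilate $\mathcal P\Delta$ by \eqref{eq:nil}, and we delete them from $\mathcal S$.

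\emph{The term $\mathcal R_1$.} Each $\alpha$ contributes boundedly many monomials, which involve only the indices of $\alpha$. Their coefficients are $\lesssim b_\alpha$, where
\[
b_\alpha=h_\alpha^2N^{-d/2}+N^{-3d/2}+\mathbf 1_{\alpha\text{ diagonal}}\,(h_\alpha^2+N^{-d}).
\]
Since $d\geq2$, we have $\sum_\alpha b_\alpha\lesssim1$, and so $\widehat{\mathcal R}_1\lesssim1$.

On the core we also have $\sum_{\alpha\ni i}b_\alpha\lesssim N^{-4/5}$ for every $i$. The non-neutral part of $\widehat{\mathcal R}_1$ has mean zero. By the bounded differences inequality, it is sub-Gaussian with variance parameter $\lesssim N^{-3/5}$.

Neutral monomials come from even $k$. Those coming from $k\geq4$, or from the error $O(h_\alpha^2)$ in $c_{2,\alpha}$, have total weight $\lesssim N^{1-d}$. It remains to treat the neutral part of $\sum_\alpha\E[X_\alpha^3]h_\alpha H_\alpha^2$. Its weight is $\lesssim N^{-d}\sum_\alpha|h_\alpha|\lesssim N^{1-d/2}$, which is enough for $p\geq4$.

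For $p=3$, the diagonal $\alpha$ contribute $\lesssim N^{-9/10}$ on the core. The off-diagonal ones have a common third moment. We collect their contributions to $\partial^l_{(ij)}\partial^{\bar l}_{(ij)}$ before taking moduli. The coefficient is a bounded multiple of
\[
N^{-3}\sum_{k\neq i,j}|x^l_k|^2\,\mathrm{Re}\sum_{l'=1,2}\big(\xi_i^{l'}x_j^{l'}x_k^{l'}+x_i^{l'}\xi_j^{l'}x_k^{l'}+x_i^{l'}x_j^{l'}\xi_k^{l'}\big).
\]
By (T1) and the definition of the core, this is $\lesssim N^{-3+7/10}$. The sum over $i<j$ is $\lesssim N^{-3/10}$. For every $p\geq3$, we conclude that $e^{\widehat{\mathcal R}_1}\to1$ in $L^q$, uniformly on the core.

\medskip
\emph{Step 5: conclusion.} Apply Lemma \ref{lem:maj} and H\"older's inequality. The value of $\cL$ in \eqref{eq:red} has modulus at most $e^{\log^CN}$ in the whole region, and is $\lesssim1$ on the core. By Step 2, the complement of the core is negligible in \eqref{eq:fourier}. Each monomial $\mathcal E$ thus contributes $\lesssim(\Lambda/\pi^N)^2$, which proves \eqref{eq:B}.

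Now take $\mathcal E=\mathcal P$. The function $(y,y')\mapsto e^y\sum_{k\leq32}y'^k/k!-1$ has nonnegative Taylor coefficients. So Lemma \ref{lem:maj}, \eqref{eq:PM} and Step 4 show that, uniformly on the core, the value of $\cL$ in \eqref{eq:red} is $\cL(\mathcal Pe^{\mathcal M+\mathcal Q})+o(N^{-2})$. By Lemma \ref{lem:ref}, this equals
\[
N^{-2}\Big[e^{q_N}\prod_l\big(2|t^l|^2+(p-2)|s^l|^2\big)e^{N|\theta^l|^2/d}+o(1)\Big].
\]
The factor $e^{q_N}$ cancels the factor $e^{-q_N}$ of Step 2. We integrate over $\xi$, using \eqref{eq:mass}, \eqref{eq:gauss} and \eqref{eq:theta}. Since $N|\theta|^2(1-1/d)=|s|^2$, we obtain \eqref{eq:A}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}

Choose $K$ such that Proposition \ref{prop:count} applies to $g_1$ and $g_2$. With \eqref{eq:bezout}, it gives
\[
\E[S_N(g_1)S_N(g_2)]\geq\E[\mathcal K(g_1)\mathcal K(g_2)]-o(1).
\]
The right side is a double integral of a nonnegative function. We restrict it to typical pairs with $|s^l|,|t^l|\leq R$.

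We next remove the condition that both points be good. If $\|F^l\|>N\epsilon$ for some $l$, the integrand is at most $N^{CN}e^{-N^2}$. If $|P^l|\leq N^{-6}\mathfrak m(B^l)$ for some $l$, then
\[
|P^1P^2|^2\leq N^{-12}\,\mathfrak m(B^1)^2\,\mathfrak m(B^2)^2 .
\]
By \eqref{eq:B}, this case contributes at most $N^{-3}(\Lambda/\pi^N)^2$ to the expectation. Both errors are absorbed by the error term of \eqref{eq:A}.

We have $d^2\theta=\frac{d}{N(d-1)}\,d^2s$, and
\[
c_N\cdot\frac\Lambda{p\pi^NN}\cdot\frac d{N(d-1)}=\frac{d^N}{d^N-1}\cdot\frac{N+1}N\cdot\frac1{p\pi}.
\]
By \eqref{eq:A}, $\E[\mathcal K(g_1)\mathcal K(g_2)]$ is therefore at least the integral of $g_1\otimes g_2$ against $\Pi_N\otimes\Pi_N$ over the restricted set, minus $o(1)$.

The fourth moment of $t$ under $\sigma$ is bounded. With Lemma \ref{lem:typ}, this shows that the mass of the excluded set tends to zero as $N\to\infty$ and then $R\to\infty$. \qed

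\subsection{Proof of Theorem \ref{thm:2}}

Apply Lemma \ref{lem:main} to the four choices $g_1,g_2\in\{g,1-g\}$. The left sides add up to $\E S_N(1)^2$, which is at most $1$ by \eqref{eq:bezout}. The right sides add up to $1-o(1)$. So all four inequalities are equalities up to $o(1)$.

It follows that $S_N(1)\to1$ in $L^2$, and that
\[
\E S_N(g)^2=\Pi_N(g)^2+o(1),\qquad\E S_N(g)=\E[S_N(g)S_N(1)]+o(1)=\Pi_N(g)+o(1).
\]
Hence $\E|S_N(g)-\Pi_N(g)|^2\to0$. \qed

\subsection{The universal law}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $\kappa=p/2-1$. A simple eigenpair $(x,\theta)$ with $t\neq0$ gives two isolated solutions $u=\pm x/\sqrt{x\cdot x}$ of \eqref{eq:z}. Their eigenvalues are $\lambda=\theta(\pm\sqrt{x\cdot x})^{2-p}$, so that
\[
\lambda/r_N=s\,(\pm\sqrt t\,)^{-2\kappa}.
\]
Let $\varphi:\C\to[0,1]$ be Lipschitz with compact support. Let $\chi:\R_+\to[0,1]$ be Lipschitz with compact support in $(0,\infty)$. The function
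\[
g=\tfrac12\,\chi(|t|)\sum_\pm\varphi\big(s(\pm\sqrt t\,)^{-2\kappa}\big)
\]
is admissible, and $\int\varphi\,d\nu_N\geq S_N(g)$.

Under $\sigma$, the variable $t$ converges in law to a standard complex Gaussian variable. We apply Theorem \ref{thm:2} and then let $\chi$ increase to $1$. For every $\delta>0$, with probability tending to one,
\[
\int\varphi\,d\nu_N\geq\int\varphi\,d\nu-\delta .
\]
Here $\nu$ is the law of $s/t^\kappa$ when $(s,t)$ has density
\[
\frac{|t|^2+\kappa|s|^2}{\pi^2(\kappa+1)}\,e^{-|s|^2-|t|^2}.
\]
Since $\nu$ is a probability measure and $\nu_N$ has mass at most one, these lower bounds imply that $\nu_N\to\nu$ weakly in probability.

It remains to identify $\nu$. It is rotation-invariant because the phase of $s$ is uniform. Put $b=|t|^2$ and integrate over $|s|^2>r^2b^\kappa$. This gives
\[
\nu\big(\{|z|>r\}\big)=\frac1{\kappa+1}\int_0^\infty\big(\kappa+b+\kappa r^2b^\kappa\big)e^{-b-r^2b^\kappa}\,db .
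\]
An integration by parts shows that
\[
\int_0^\infty\big(b+\kappa r^2b^\kappa\big)e^{-b-r^2b^\kappa}db=\int_0^\infty e^{-b-r^2b^\kappa}db .
\]
We obtain \eqref{eq:law}. Its right side is also the probability that $|Z_1|^2>r^2|Z_2|^{2\kappa}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} A. Auffinger, G. Ben Arous and J. \v Cern\'y, Random matrices and complexity of spin glasses, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{Bo} R. Bonnin, Universality of the Wigner-Gurau limit for random tensors, arXiv:2404.14144.
\bibitem{Br} P. Breiding, How many eigenvalues of a random symmetric tensor are real?, \emph{Trans. Amer. Math. Soc.} 372 (2019).
\bibitem{BB} P. Breiding and P. B\"urgisser, Distribution of the eigenvalues of a random system of homogeneous polynomials, arXiv:1507.02539.
\bibitem{BD} J.-Y. Briend and J. Duval, Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\mathbb{CP}^k$, \emph{Acta Math.} 182 (1999).
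\bibitem{CS} D. Cartwright and B. Sturmfels, The number of eigenvalues of a tensor, \emph{Linear Algebra Appl.} 438 (2013).
\bibitem{CLS} W.-K. Chen, T.-L. Lu and A. Sen, Universality of annealed complexity in the spherical pure $p$-spin model, arXiv:2610.23701.
\bibitem{CN} N. Cook and H. Nguyen, Universality of the minimum modulus for random trigonometric polynomials, \emph{Discrete Analysis} (2021).
\bibitem{Gu} R. Gurau, On the generalization of the Wigner semicircle law to real symmetric tensors, arXiv:2004.02660.
\bibitem{Hy} D. H. Hyers, On the stability of the linear functional equation, \emph{Proc. Natl. Acad. Sci. USA} 27 (1941).
\bibitem{JKM} M. Jerdee, D. Kunisky and C. Moore, Gurau's spectral density is not a probability measure for individual real symmetric tensors, arXiv:2603.05879.
\bibitem{KK} J. Kent-Dobias and J. Kurchan, Complex complex landscapes, \emph{Phys. Rev. Research} 3 (2021).
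\bibitem{Ki} T. Kim, Regularized bulk universality versus bounded-disorder nonuniversality for annealed complexity of spherical $p$-spin landscapes, arXiv:2607.27613.
\bibitem{KM} P. Kivimae and B. McKenna, A universal lower bound for the complexity of Gaussian-divisible spin glasses, arXiv:2610.23823.
\bibitem{KS} S. Konyagin and W. Schlag, Lower bounds for the absolute value of random polynomials on a neighborhood of the unit circle, \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{Li} L.-H. Lim, Singular values and eigenvalues of tensors: a variational approach, \emph{Proc. IEEE CAMSAP} (2005).
\bibitem{MS} S. Majumder and N. Sasakura, Three cases of complex eigenvalue/vector distributions of symmetric order-three random tensors, \emph{Prog. Theor. Exp. Phys.} (2024).
\bibitem{Qi} L. Qi, Eigenvalues of a real supersymmetric tensor, \emph{J. Symbolic Comput.} 40 (2005).
\bibitem{Sa} N. Sasakura, Joint distributions of eigenvectors of symmetric random tensors, arXiv:2605.09804.
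\bibitem{Su} E. Subag, The complexity of spherical $p$-spin models: a second moment approach, \emph{Ann. Probab.} 45 (2017).
\bibitem{SZ} E. Subag and O. Zeitouni, Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies, \emph{J. Math. Phys.} 62 (2021).
\end{thebibliography}

\end{document}
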